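\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\E}[1]{{\mathbf E}\left[#1\right]}
\newcommand{\p}[1]{{\mathbf P}\left\{#1\right\}}
\newcommand{\cG}{\mathcal G}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cJ}{\mathcal J}
\newcommand{\bd}{{\bf d}}
\newcommand{\bv}{{\bf v}}
\DeclareMathOperator{\diam}{diam}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\begin{document}

\title[The diameter of random connected graphs]{Optimal bounds for the diameter of a random connected graph with a given degree sequence and surplus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Consider a uniformly random connected simple graph with a given degree sequence. Suppose it has $n$ vertices, of which $n_1$ have degree one and $n_2$ have degree two, and that its surplus is $s$. We prove that its expected diameter is
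\[
O\left(\frac{(n_1+n_2+s+1)\log(s+2)}{\sqrt{(s+1)(n_1+s+1)}}\right)
\]
for every degree sequence, and that this is the correct order under a finite variance condition. In particular, for $s\ge2$ the expected diameter is $O((1+\sqrt{n/s})\log s)$ unless almost all vertices have degree two, which proves a conjecture of Addario-Berry and Crudele. They also conjectured that sequences of maximum degree three give the stochastically largest diameter. We show that this is true for trees, false in general, and true in expectation up to a universal constant factor.
\end{abstract}

\maketitle

\section{Introduction}

Let $\bd=(d_1,\ldots,d_n)$, with $n\ge2$, be the degree sequence of at least one connected simple graph on $[n]=\{1,\ldots,n\}$, and let $\cG_\bd$ be chosen uniformly at random among all such graphs. They all have the same \emph{surplus}
\[
s=1-n+\frac12\sum_{v=1}^n d_v,
\]
which is the number of edges outside a spanning tree. Write $n_j=\#\{v:d_v=j\}$, and associate to $\bd$ the two quantities
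\[
t=n_1+s+1\qquad\text{and}\qquad x=\frac{t+n_2}{\sqrt{(s+1)t}}.
\]
Observe that $x\ge\sqrt{t/(s+1)}\ge1$. Our main result bounds the diameter of $\cG_\bd$, the greatest graph distance between two of its vertices, in terms of $x$ and $s$ alone.

\begin{thm}\label{thm:main}
There is an absolute constant $C$ such that, for every $\bd$,
\[
\E{\diam(\cG_\bd)}\le C\,x\log(s+2).
\]
Conversely, for every $A>0$ there is $\gamma>0$ such that $\E{\diam(\cG_\bd)}\ge\gamma\,x\log(s+2)$ whenever
\begin{equation}\label{eq:var}
\sum_{v=1}^n(d_v-2)^2\le At.
\end{equation}
\end{thm}

Since $\sum_v(d_v-2)=2s-2$, we have
\begin{equation}\label{eq:excess}
\sum_{v:\,d_v\ge3}(d_v-2)=n_1+2s-2,
\end{equation}
and hence $n-n_2\le2t$. If $n_2\le(1-\epsilon)n$, it follows that $t\ge\epsilon n/2$ and that $x\le1+3\sqrt{n/(\epsilon(s+1))}$. This gives the following corollary.

\begin{cor}\label{cor:conj}
There is an absolute constant $C$ such that, if $0<\epsilon\le1$ and $n_2\le(1-\epsilon)n$, then
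\[
\E{\diam(\cG_\bd)}\le C\left(1+\sqrt{\frac{n}{\epsilon(s+1)}}\right)\log(s+2).
\]
\end{cor}

Call $\bd$ \emph{sub-cubic} if all its entries are at most three. Our last result compares such sequences with arbitrary ones.

\begin{thm}\label{thm:compare}
Let $\bd$ and $\bd'$ have the same values of $n_1$, $n_2$ and $s$, and suppose that $\bd$ is sub-cubic.
\begin{enumerate}
\item[(a)] $\E{\diam(\cG_{\bd'})}\le C\,\E{\diam(\cG_\bd)}$, for an absolute constant $C$.
\item[(b)] If $s=0$, then $\diam(\cG_\bd)$ stochastically dominates $\diam(\cG_{\bd'})$.
\item[(c)] The conclusion of {\rm(b)} can fail when $s=2$.
\end{enumerate}
\end{thm}

\subsubsection*{\sc Remarks}
\mbox{}

\noindent$\star$ The best previous bound for general $\bd$ is due to Addario-Berry and Crudele \cite{abc}. They proved that $\E{\diam(\cG_\bd)}=O(\sqrt{n/\epsilon}+\epsilon^{-1}\log n)$ when $n_2<(1-\epsilon)n$. Their Conjecture~1 asserts that, for fixed $\epsilon$ and $s\to\infty$, the bound improves to $O((1+\sqrt{n/s})\log s)$. Even $o(\sqrt n)$ was left open. Corollary~\ref{cor:conj} proves the conjecture. Since $s\le n^2$, it also gives $O(\sqrt{n/\epsilon})$ uniformly in $\epsilon$, another improvement predicted in \cite{abc}.

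\smallskip
\noindent$\star$ Conjecture~2 of \cite{abc} is the stochastic domination in Theorem~\ref{thm:compare}(b), for all $s$. It was proposed there as a possible route to Conjecture~1. Part (c) refutes it, and part (a) is a substitute that holds for every surplus. The analogue of (b) for the height of rooted trees is a theorem of Addario-Berry and Donderwinkel \cite{abd}.

\smallskip
\noindent$\star$ By \eqref{eq:excess}, condition \eqref{eq:var} holds for all sequences of bounded degree. It also holds if $\sum_vd_v^2=O(n)$ and $n_2/n$ is bounded away from one. For all these sequences, Theorem~\ref{thm:main} determines the order of the expected diameter, whatever the surplus. Some sub-cubic examples of this order are sketched in \cite{abc}. The lower bound needs some hypothesis, since a star has diameter two while $x$ is of order $\sqrt n$.

\smallskip
\noindent$\star$ The form of the bound is familiar from the Erd\H{o}s--R\'enyi graph. When $\delta\to0$ and $\delta^3n\to\infty$, the giant component of $G(n,(1+\delta)/n)$ has size of order $\delta n$, surplus of order $\delta^3n$, and diameter $(3+o(1))\delta^{-1}\log(\delta^3n)$; see \cite{dklp,rw}. For giant components of random graphs with given degrees, see Addario-Berry, Reed and Yap \cite{ary}. Those models are not conditioned to be connected, whereas here connectivity may be a very unlikely event for the unconditioned graph.

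\smallskip
\noindent$\star$ Our main tool comes from Addario-Berry's work \cite{ab12} on trees with given degrees. A tree is encoded by its queue process, which is a cyclic shift of a walk with exchangeable steps, and along that walk the ratio of the queue length to the number of unexplored nodes is a martingale. In \cite{ab12} a concentration inequality is applied to this martingale, and the resulting bounds involve the sum of the squared degrees. We instead use the martingale as a likelihood ratio and apply a concave function to it. This removes the dependence on large degrees, and shows how the height of a forest decreases as its number of trees grows (Theorem~\ref{thm:forest}). For a single tree it recovers the bound of \cite{abd} on the expected height.

\smallskip
\noindent$\star$ Three other ingredients are borrowed. Bounding the height by the sum of the reciprocal queue lengths is an idea of \cite{ab19}. Size-biased descriptions of paths in random trees appear in \cite{abhk,abd,br}. From \cite{abc} we take the decomposition of $\cG_\bd$ into a kernel, subdivided edges and a forest, the biasing of the subdividing vertices by a number of compositions, and the bound on the diameter of the kernel (Theorem~\ref{thm:kernel}).

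\medskip
The proof is organized as follows. After a lemma on random compositions, we bound the height of a random forest through its queue process. We then condition on the kernel of $\cG_\bd$ and compute the law of the vertices that subdivide it. Summation by parts shows that a kernel edge has mean length $O(x)$, and that the trees hanging from the core have mean size $O(x)$. These two facts give the upper bound in Theorem~\ref{thm:main}, and the same identities give the lower bound. Theorem~\ref{thm:compare} is proved last. Logarithms are natural throughout.

\subsection*{Random compositions}

A \emph{composition} of $p$ into $k$ parts is a vector of $k$ non-negative integers with sum $p$.

\begin{lem}\label{lem:comp}
Let $(Y_1,\ldots,Y_k)$ be a uniformly random composition of $p$, and write $Y_J=\sum_{i\in J}Y_i$. If $\cJ$ is a non-empty family of subsets of $[k]$, each of size at most $L$, where $L\ge1$ is an integer, then
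\[
\E{\max_{J\in\cJ}Y_J}\le\left(1+\frac{2p}k\right)(L+\log|\cJ|).
\]
Moreover, $\E{\max_iY_i}\ge(p/k)\log(k+1)$.
\end{lem}

\begin{proof}
We may assume $p\ge1$. Let $W$ be a uniformly random probability vector on $[k]$. Then $Y$ has the law of the vector of counts of $p$ conditionally independent samples from $W$. Consequently, for $J\in\cJ$,
\[
\E{\binom{Y_J}j}=\binom pj\prod_{i=0}^{j-1}\frac{|J|+i}{k+i}\le\Big(\frac pk\Big)^j\binom{L+j-1}j.
\]
Multiply by $\theta^j$, where $\theta=k/(2p)$, and sum over $j\ge0$ to obtain $\E{(1+\theta)^{Y_J}}\le2^L$. By Jensen's inequality,
\[
\log(1+\theta)\,\E{\max_{J\in\cJ}Y_J}\le\log(2^L|\cJ|).
\]
The first claim follows, as $1/\log(1+\theta)\le1+1/\theta$. For the second, $\E{\max_iY_i\mid W}\ge p\max_iW_i$, and the largest of $k$ uniform spacings has mean $k^{-1}\sum_{i=1}^k1/i$.
\end{proof}

\subsection*{A supermartingale for the queue process}

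Fix a set $V$ of size $p$ and non-negative integers $(c_v,v\in V)$ with sum $p-r$, where $r\ge1$. Let $\ell=\#\{v:c_v=0\}$. In this subsection a \emph{forest} is an ordered list of $r$ plane trees, with node set $V$, in which each $v$ has $c_v$ children. Every tree contains a leaf, so $r\le\ell$. We write $h(F)$ for the number of non-empty generations of a forest $F$, and $\cF$ for a uniformly random forest.

\begin{thm}\label{thm:forest}
We have
\[
\E{h(\cF)}\le200\,\frac pr\log\left(1+\frac r{\sqrt\ell}\right).
\]
\end{thm}

The \emph{queue process} of an ordering $v_1,\ldots,v_p$ of $V$ is
\[
Q_i=r+\sum_{j=1}^i(c_{v_j}-1),\qquad0\le i\le p.
\]
It ends at zero and decreases by at most one at each step. Let $\tau=\min\{i:Q_i=0\}$. Listing the nodes in breadth-first order gives a bijection between forests and orderings with $\tau=p$. For a forest $F$, the value $Q_i=Q_i(F)$ counts the nodes that are unlisted after $i$ steps and are either roots or children of listed nodes. By the cycle lemma \cite[Section~6.1]{pitman}, exactly $r$ of the $p$ cyclic shifts of any ordering have $\tau=p$. The number of forests is therefore
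\begin{equation}\label{eq:count}
r\,(p-1)!.
\end{equation}

\begin{lem}\label{lem:harmonic}
Every forest $F$ satisfies $h(F)\le4\sum_{i=0}^{p-1}1/Q_i(F)$.
\end{lem}

\begin{proof}
Let $Z_g$ be the size of generation $g$, and put $y_g=Z_g+1$. Fix $0\le g<h(F)$. When the next node to be listed is in generation $g$, and $j$ nodes of that generation are still unlisted, the queue has length at most $j+Z_{g+1}$. The steps in generation $g$ thus contribute at least
\[
\sum_{j=1}^{Z_g}\frac1{j+Z_{g+1}}\ge\log\frac{y_g+y_{g+1}-1}{y_{g+1}}\ge\log\frac43+\frac12\log\frac{y_g}{y_{g+1}}
\]
to the sum. The last inequality holds because $y_g+y_{g+1}\ge3$, so that
\[
y_g+y_{g+1}-1\ge\tfrac23(y_g+y_{g+1})\ge\tfrac43\sqrt{y_gy_{g+1}}.
\]
Now sum over $g$, and use $y_0\ge1=y_{h(F)}$ and $\log(4/3)>1/4$.
\end{proof}

Next let the ordering be uniformly random, with no conditioning, and let $\cH_i$ be the $\sigma$-field generated by its first $i$ entries. The numbers $c_v-1$, over the $p-i$ unlisted nodes, have sum $-Q_i$. Hence
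\[
X_i=\frac{Q_i}{p-i},\qquad0\le i<p,
\]
is a martingale. This is the martingale of \cite{ab12}. The cycle lemma, applied to the unlisted nodes, shows that $\p{\tau=p\mid\cH_i}=X_i$ on the event $\{\tau>i\}$. It follows that, for $0\le i<p$,
\begin{equation}\label{eq:tilt}
\E{\frac1{Q_i(\cF)}}=\frac pr\,\E{\frac{X_i}{Q_i};\,\tau>i}=\frac pr\cdot\frac{\p{\tau>i}}{p-i}.
\end{equation}

\begin{lem}\label{lem:super}
If no $c_v$ equals one, then
\[
\sum_{i=0}^{p-1}\frac{\p{\tau>i}}{p-i}\le16\log\left(1+\frac r{\sqrt p}\right).
\]
\end{lem}

\begin{proof}
Set $\Psi_i=\log(1+X_i\sqrt{p-i})$ for $i<\tau$, and $\Psi_i=0$ for $i\ge\tau$. We claim that, on $\{\tau>i\}$,
\begin{equation}\label{eq:drift}
\Psi_i-\E{\Psi_{i+1}\mid\cH_i}\ge\frac1{16(p-i)}.
\end{equation}
The lemma follows by taking expectations and summing over $i$.

Write $j=p-i$. If $j=1$ then $Q_i=1$, and the left side of \eqref{eq:drift} is $\log2$. Suppose that $j\ge2$, and put
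\[
y=X_i\sqrt j=Q_i/\sqrt j,\qquad f(z)=\log(1+z\sqrt{j-1}).
\]
Then $X_{i+1}\ge0$ and $\Psi_{i+1}=f(X_{i+1})$, including when $\tau=i+1$. The left side of \eqref{eq:drift} is the sum of
\[
\Psi_i-f(X_i)\qquad\text{and}\qquad f(X_i)-\E{f(X_{i+1})\mid\cH_i}.
\]
Both terms are non-negative, the second because $f$ is concave and $X$ is a martingale.

If $y\ge1/2$, the first term is at least
\[
\frac y{1+y}\left(1-\sqrt{1-1/j}\right)\ge\frac1{6j}.
\]

If $y<1/2$, we use the second term. It equals the conditional expectation of the non-negative random variable
\[
\Delta=f(X_i)+f'(X_i)(X_{i+1}-X_i)-f(X_{i+1}).
\]
The unlisted nodes have fewer than $j$ children in total, and none has exactly one child. So with conditional probability at least $1/2$ the next node is a leaf. We have $j>4Q_i^2\ge4Q_i$, so on this event
\[
X_i-X_{i+1}=\frac{j-Q_i}{j(j-1)}\ge\frac3{4(j-1)}.
\]
On $[0,X_i]$ we have $-f''\ge(j-1)/(1+y)^2\ge4(j-1)/9$. Taylor's formula now gives $\Delta\ge1/(8(j-1))$ whenever the next node is a leaf, and \eqref{eq:drift} follows.
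\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:forest}]
Suppress the nodes with exactly one child. This leaves a forest $\cF^*$ with $r$ trees and $p^*\ge\ell$ nodes, which is uniformly random given its child numbers. By Lemma~\ref{lem:harmonic}, \eqref{eq:tilt} and Lemma~\ref{lem:super},
\[
\E{h(\cF^*)}\le64\,\frac{p^*}r\log\left(1+\frac r{\sqrt\ell}\right).
\]
Given $\cF^*$, the lengths of the chains of suppressed nodes directly above its nodes form a uniformly random composition of $p-p^*$ into $p^*$ parts. Apply Lemma~\ref{lem:comp} to the $\ell$ paths from a root to a leaf. This yields
\[
\E{h(\cF)\mid\cF^*}\le\frac{3p}{p^*}\big(h(\cF^*)+\log\ell\big).
\]
Finally, since $r\le\ell\le p^*$, concavity gives
\[
\log\ell\le2\log(1+\sqrt\ell)\le\frac{2p^*}r\log\left(1+\frac r{\sqrt\ell}\right).
\]
The three displays together prove the theorem.
\end{proof}

\subsection*{Cores, kernels and spines}

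We return to $\cG_\bd$. If all degrees equal two, then $\cG_\bd$ is a cycle and $x=(n+2)/2$, so Theorem~\ref{thm:main} holds. We exclude this case until that theorem is proved.

To treat all values of $s$ together, call the two leaves of smallest label \emph{protected} if $s=0$, and the leaf of smallest label protected if $s=1$. If $s\ge2$, no vertex is protected. The \emph{core} is obtained by repeatedly deleting unprotected vertices of degree one. The \emph{kernel} $K$ is the multigraph obtained from the core by suppressing its vertices of degree two. Each edge of $K$ thus corresponds to a path, possibly closed, in the core.

Let $m$ be the number of edges of $K$. If $s=0$ then $K$ is a single edge. If $s=1$ it consists of an edge and a loop. If $s\ge2$ it has minimum degree at least three, so it has at most $2s-2$ vertices and $s\le m\le3s-3$.

Order and orient the $m$ paths uniformly at random. Call an edge of $K$ \emph{rigid} if it is not a loop, is parallel to another edge, and its path has no internal vertex. Call all other edges \emph{flexible}. The \emph{frame} of $\cG_\bd$ consists of $K$, with its edges ordered and oriented, together with the set of rigid edges. There are always $m!\,2^m$ ways to order and orient the paths. So, given the frame, all ordered and oriented graphs with that frame are equally likely.

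\emph{In the rest of this subsection and in the next, we condition on the frame.}

Let $k$ be the number of flexible edges. Because $\cG_\bd$ is simple, each class of parallel edges contains at most one rigid edge, and so $k\ge m/2$. For a flexible edge $e$, let $a_e=2$ if $e$ is a loop, $a_e=1$ if $e$ is not a loop but is parallel to another edge, and $a_e=0$ otherwise. The only restriction on the path of $e$ is that it have at least $a_e$ internal vertices. With $a=\sum_ea_e$, we have
\begin{equation}\label{eq:sizes}
\frac{s+1}4\le k\le m\le3(s+1),\qquad a\le6(s+1),\qquad|V(K)|\le2(s+1).
\end{equation}

Let $B=[n]\setminus V(K)$ and $b=|B|$. Put $c_v=d_v-1$ for $v\in B$, let $\ell$ be the number of $v\in B$ with $c_v=0$, and let
\[
r_0=\sum_{v\in V(K)}(d_v-\deg_Kv).
\]
The \emph{spine} is the list $\bv=(v_1,\ldots,v_N)$ of the internal vertices of the paths, read in order. The other $M=b-N$ vertices of $B$ form rooted trees, each joined to the core by an edge at its root, in which $v$ has $c_v$ children. The number of these trees is
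\[
R=R(\bv)=r_0+\sum_{i=1}^N(c_{v_i}-1).
\]
Counting their edges shows that $\sum_{v\in B}c_v=b-r_0$. In particular, at most $\ell$ vertices of $B$ have $c_v\ge2$. Since $B$ contains all unprotected vertices of degree at most two,
\begin{equation}\label{eq:b}
n_1-2\le\ell\le n_1,\qquad n_1+n_2-2\le b\le2(n_1+n_2).
\end{equation}

Write $N^*=N-a$, and let $a_e+Y_e$ be the number of internal vertices on the path of a flexible edge $e$. Then $(Y_e)$ is a composition of $N^*$ into $k$ parts. A spine of length $j$ can be cut into paths in
\[
w(j)=\binom{j-a+k-1}{k-1}
\]
ways if $j\ge a$, and we set $w(j)=0$ if $j<a$. The way the spine is cut has no effect on the ways of attaching the trees. Thus, \emph{given the spine, $(Y_e)$ is a uniformly random composition, and the trees, once ordered at random, form a uniformly random forest} with $M$ nodes, $R$ trees and $\ell$ leaves.

If $\ell=0$, this forest is empty and $N=b$. Suppose now that $\ell\ge1$, so that $M,R\ge1$. For a list $\bv$ of $j$ distinct vertices of $B$, all with $c_{v_i}\ge1$, define
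\[
q(\bv)=\frac{c_{v_1}\cdots c_{v_j}}{b(b-1)\cdots(b-j+1)},\qquad\rho(\bv)=\frac{R(\bv)}{b-j}.
\]
Let $u_j$ be the sum of $q(\bv)$ over all such lists of length $j$. Thus $u_j=0$ for $j>b-\ell$, and otherwise
\begin{equation}\label{eq:u}
u_j=e_j\Big/\binom bj,
\end{equation}
where $e_j$ is the $j$th elementary symmetric polynomial in $(c_v,v\in B)$.

\begin{lem}\label{lem:spine}
Suppose that $\ell\ge1$. There is a constant $Z>0$ such that each list $\bv$ of length $j$ is the spine with probability $w(j)q(\bv)\rho(\bv)/Z$. Moreover,
\begin{align}
\p{N=j}&=w(j)(u_j-u_{j+1})/Z,\label{eq:law}\\
\E{N^*}&=\frac kZ\sum_jw(j)u_{j+1},\label{eq:first}\\
\E{N^*(N^*-1)}&=\frac{k+1}Z\sum_j(j-a)w(j)u_{j+1},\label{eq:second}\\
\E{M/R}&\le1+\E{N^*}/k.\label{eq:ratio}
\end{align}
\end{lem}

\begin{proof}
Fix $\bv$. Give each core vertex one ordered slot for every tree that must be attached to it. By \eqref{eq:count}, there are $R(M-1)!$ ways to fill the slots with plane trees. Forgetting the orders divides this count by
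\[
\prod_{v\in V(K)}(d_v-\deg_Kv)!\ \prod_{i=1}^j(c_{v_i}-1)!\prod_{v\in B\setminus\bv}c_v!,
\]
which equals $1/\prod_ic_{v_i}$ times a quantity independent of $\bv$. The probability of $\bv$ is therefore proportional to
\[
w(j)\,R\,(M-1)!\prod_{i=1}^jc_{v_i}=b!\,w(j)q(\bv)\rho(\bv).
\]

The numbers $c_v$, over $v\in B\setminus\bv$, have sum $b-j-R(\bv)$. Hence the sum of $q$ over the extensions of $\bv$ by one vertex is $q(\bv)(1-\rho(\bv))$. Summing over lists of length $j$ gives
\begin{equation}\label{eq:step}
\sum_\bv q(\bv)(1-\rho(\bv))=u_{j+1},
\end{equation}
and \eqref{eq:law} follows.

If $\phi(0)=0$, then summation by parts gives
\[
\sum_j\phi(j)(u_j-u_{j+1})=\sum_j(\phi(j+1)-\phi(j))u_{j+1}.
\]
Also, $(j+1-a)w(j+1)=(j-a+k)w(j)$ for all $j\ge0$. So for $\phi(j)=(j-a)w(j)$ the increment is $kw(j)$, and for $\phi(j)=(j-a)(j-a-1)w(j)$ it is $(k+1)(j-a)w(j)$. This proves \eqref{eq:first} and \eqref{eq:second}.

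Finally, $M/R-1=(1-\rho)/\rho$. By \eqref{eq:step}, its expectation is at most $Z^{-1}\sum_jw(j)u_{j+1}$, and \eqref{eq:ratio} follows from \eqref{eq:first}.
\end{proof}

\subsection*{The length of the spine}

When $\ell\ge1$ and $u_j>0$, write $\eta_j=1-u_{j+1}/u_j$. Lower bounds on $\eta_j$ will give upper bounds on the length of the spine, and conversely. We will also use the following consequence of \eqref{eq:b}. If $\ell>s+1$, then $t\le3\ell$, and so
\begin{equation}\label{eq:manyleaves}
\frac b{\sqrt{(s+1)\ell}}\le4x.
\end{equation}

\begin{prop}\label{prop:upper}
For every frame, $\E{N^*}\le16kx$. If $\ell\ge1$, then also $\E{M/R}\le17x$.
\end{prop}

\begin{proof}
By \eqref{eq:ratio}, it is enough to prove the first claim. If $\ell\le s+1$, then $t\le4(s+1)$. In this case \eqref{eq:b} and \eqref{eq:sizes} give $N^*\le b\le4(s+1)x\le16kx$.

Suppose that $\ell>s+1$, and let $\beta=b-\ell$ be the number of non-zero $c_v$. By Newton's inequalities \cite[Section~2.22]{hlp}, the ratios of consecutive terms of the sequence $e_j/\binom\beta j$, $0\le j\le\beta$, are non-increasing. The first ratio is $e_1/\beta\le b/\beta$. By \eqref{eq:u}, for $0\le j<\beta$,
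\[
\frac{u_{j+1}}{u_j}\le\frac b\beta\cdot\frac{\beta-j}{b-j}=1-\frac{j\ell}{\beta(b-j)}\le1-\frac{j\ell}{b^2}.
\]
Thus $ju_{j+1}\le(b^2/\ell)(u_j-u_{j+1})$. This inequality also holds for $j\ge\beta$, when its left side vanishes. Inserting it in \eqref{eq:second} and using \eqref{eq:law}, we obtain
\[
\E{N^*(N^*-1)}\le(k+1)b^2/\ell.
\]
By Jensen's inequality, \eqref{eq:manyleaves} and \eqref{eq:sizes},
\[
\E{N^*}\le1+b\sqrt{2k/\ell}\le1+4x\sqrt{2k(s+1)}\le16kx.\qedhere
\]
\end{proof}

\begin{prop}\label{prop:lower}
For every $A>0$ there are $x_0,\gamma_0>0$ such that, if \eqref{eq:var} holds and $x\ge x_0$, then $\E{N^*}\ge\gamma_0kx$ for every frame.
\end{prop}

\begin{proof}
Put $A'=4\sqrt{2A}+16A$ and $x_0=\max(48,2A')$. By \eqref{eq:b} we have $t+n_2-b\le3(s+1)$, while $t+n_2=x\sqrt{(s+1)t}\ge x(s+1)$. Hence
\begin{equation}\label{eq:blarge}
b\ge\frac x2\sqrt{(s+1)t}\ge\frac x2(s+1).
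\end{equation}
If $\ell=0$, then $N^*=b-a\ge(x/2-6)(s+1)$, which suffices.

Suppose that $\ell\ge1$. From \eqref{eq:var}, \eqref{eq:sizes} and the Cauchy--Schwarz inequality,
\[
\sigma^2:=\sum_{v\in B}c_v(c_v-1)\le2At,\qquad r_0\le\sum_{v\in V(K)}|d_v-2|\le\sqrt{2A(s+1)t}.
\]
Let $j_0=\lfloor(b/2)\sqrt{(s+1)/t}\rfloor$. Then $j_0\le b/2$, and $j_0+1\ge x(s+1)/4$ by \eqref{eq:blarge}. We claim that
\begin{equation}\label{eq:hazard}
\eta_j\le A'/x\le1/2\qquad\text{for }0\le j\le j_0.
\end{equation}

By \eqref{eq:step}, $\eta_j$ is the mean of $R(\bv)/(b-j)$ when the list $\bv$ of length $j$ is chosen with probability $q(\bv)/u_j$. In particular $\eta_0=r_0/b\le A'/x$. Let $1\le j\le j_0$, and assume that the claim holds for smaller indices. Then $u_j\ge u_{j-1}/2>0$. A given vertex $v$ belongs to the random list with probability at most
\[
\frac{c_ve_{j-1}}{e_j}=c_v\,\frac{u_{j-1}}{u_j}\cdot\frac j{b-j+1}\le\frac{4jc_v}b.
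\]
Therefore
\[
\eta_j\le\frac2b\left(r_0+\frac{4j\sigma^2}b\right)\le(2\sqrt{2A}+8A)\frac{\sqrt{(s+1)t}}b\le\frac{A'}x,
\]
which proves \eqref{eq:hazard} by induction.

It follows that $u_j-u_{j+1}\le(2A'/x)u_{j+1}$ for $j\le j_0$. By \eqref{eq:law} and \eqref{eq:first},
\[
\p{N\le j_0}\le\frac{2A'}{kx}\,\E{N^*}.
\]
So either $\E{N^*}\ge kx/(4A')$, or $\p{N>j_0}\ge1/2$. In the second case,
\[
\E{N^*}\ge\frac{j_0+1-a}2\ge\frac{x(s+1)}{16}\ge\frac{kx}{48}.\qedhere
\]
\end{proof}

\subsection*{Bounding the diameter}

We no longer condition on the frame, except where indicated. Write $D$ for the diameter of the multigraph $K$, with all its edges of length one. We use the following result.

\begin{thm}[\cite{abc}, Theorem~1.10]\label{thm:kernel}
There is an absolute constant $C_0$ with the following property. Fix a degree sequence whose entries are all at least two, and whose entries greater than two have sum $2m>0$. Let $\Gamma$ be uniformly random among the simple graphs with this degree sequence in which no component is a cycle. Then, with probability at least $1-C_0/m$, the kernel of $\Gamma$ is connected and has diameter less than $31\log m$.
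\end{thm}

Suppose that $s\ge2$, and condition on the vertex set and the degrees of the core of $\cG_\bd$. These determine $m$, and also the number of ways to attach trees to the core. The core is thus distributed as the graph $\Gamma$ of Theorem~\ref{thm:kernel}, conditioned to be connected. When $m\ge2C_0$, the conditioning event has probability at least $1/2$, and so $D\ge31\log m$ with probability at most $2C_0/m$. In all cases $D\le m$. We conclude that, for an absolute constant $C_1$ and all $s\ge0$,
\begin{equation}\label{eq:D}
\E D\le C_1\log(s+2).
\end{equation}

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:main}]
Let $H$ be the greatest distance from a vertex to the core. The diameter of $\cG_\bd$ exceeds that of the core by at most $2H$. Condition on the frame, which determines $D$.

We first bound the diameter of the core. For each pair of kernel edges $e,e'$, fix a connected set $J(e,e')$ of at most $D+2$ kernel edges containing both. The path of a flexible edge $e$ has length at most $3+Y_e$, and the path of a rigid edge has length one. Any two core vertices lie in the union of the paths of some $J(e,e')$. By Lemma~\ref{lem:comp}, the expected diameter of the core, given the frame and the spine, is at most
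\[
3(D+2)+(1+2N^*/k)(D+2+2\log m).
\]
By Proposition~\ref{prop:upper}, its expectation given the frame is $O(x(D+\log(s+2)))$. By \eqref{eq:D}, its unconditional expectation is $O(x\log(s+2))$.

We next bound $H$. If $\ell=0$ then $H=0$. Otherwise, by Theorem~\ref{thm:forest}, the expectation of $H$ given the frame and the spine is at most $200\Phi$, where
\[
\Phi=\frac MR\log\left(1+\frac R{\sqrt\ell}\right).
\]
If $R\le\sqrt{(s+1)\ell}$, then $\Phi\le(M/R)\log(s+2)$. If $R>\sqrt{(s+1)\ell}$, then $\ell>s+1$, because $R\le\ell$. Since $z^{-1}\log(1+z)$ is decreasing, \eqref{eq:manyleaves} then gives
\[
\Phi\le\frac b{\sqrt{(s+1)\ell}}\log(1+\sqrt{s+1})\le4x\log(s+2).
\]
In both cases $\Phi\le(M/R+4x)\log(s+2)$. Proposition~\ref{prop:upper} now yields $\E H\le4200\,x\log(s+2)$.
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:main}]
Assume \eqref{eq:var}, and let $x_0$ and $\gamma_0$ be as in Proposition~\ref{prop:lower}. Constants in this proof may depend on $A$.

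First suppose that $x\ge x_0$. A middle vertex of the path of a flexible edge $e$ is at distance at least $Y_e/2$ from every kernel vertex. By Lemma~\ref{lem:comp} and Proposition~\ref{prop:lower}, the expected diameter given the frame is at least
\[
\frac12\,\E{\max_eY_e}\ge\frac{\log(k+1)}{2k}\,\E{N^*}\ge\frac{\gamma_0}2\,x\log(k+1).
\]
Since $k\ge\max(1,(s+1)/4)$, this is the required bound.

Now suppose that $x<x_0$. We have $\diam(\cG_\bd)\ge\max(D,1)$, so it suffices to find $\gamma_1>0$ such that $\p{D>\gamma_1\log m}\ge1/2$ for all large $s$. Condition on the vertex set and degrees of the core, and write $\delta_v=\deg_Kv$. Since $t\le x_0^2(s+1)$, there is a constant $A_1\ge2$ with
\[
\sum_{v\in V(K)}\delta_v^2\le9\sum_{v=1}^n(d_v-2)^2\le A_1m.
\]
The Cauchy--Schwarz inequality then gives $|V(K)|\ge4m/A_1$.

Give each core vertex as many half-edges as its core degree. Choose a pairing of these half-edges uniformly among those in which no component is a cycle. Suppressing the vertices of degree two gives a pairing $K'$ of the $2m$ half-edges at $V(K)$. Every such pairing arises equally often, so $K'$ is the configuration model with degrees $(\delta_v)$.

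By a theorem of Janson \cite[Theorem~1.1]{janson}, a configuration model with $m$ edges and $\sum_v\delta_v^2\le A_1m$ is simple with probability at least some $\gamma_2=\gamma_2(A_1)>0$, provided that $m$ is large. If $K'$ is simple, then so is the graph before suppression. Conditionally on being simple, that graph has the law of $\Gamma$ in Theorem~\ref{thm:kernel}. It is therefore both simple and connected with probability at least $\gamma_2/2$, and on this event it has the law of the core. Hence
\[
\p{D\le\gamma_1\log m}\le\frac2{\gamma_2}\,\p{K'\text{ is connected, with diameter at most }\gamma_1\log m}.
\]

For $1\le j\le m/2$, the expected number of oriented paths of length $j$ in $K'$ is at most
\[
\frac{(2m)^2\big(\sum_v\delta_v^2\big)^{j-1}}{(2m-1)(2m-3)\cdots(2m-2j+1)}\le4mA_1^{j-1}.
\]
With $\gamma_1=1/(2\log A_1)$, the expected number of paths of length between $1$ and $\gamma_1\log m$ is thus $O(m^{3/2})$. If $K'$ is connected with diameter at most $\gamma_1\log m$, there are at least $|V(K)|(|V(K)|-1)$ such paths, and this number is of order $m^2$. Markov's inequality gives $\p{D\le\gamma_1\log m}=O(m^{-1/2})$. Since $m\ge s$, this completes the proof.
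\end{proof}

\subsection*{Comparison with sub-cubic sequences}

It remains to prove Theorem~\ref{thm:compare}. By \eqref{eq:excess}, a sub-cubic sequence satisfies \eqref{eq:var} with $A=2$. The sequences $\bd$ and $\bd'$ have the same $x$ and $s$, so part (a) follows from the two bounds of Theorem~\ref{thm:main}.

For part (c), take
\[
\bd=(3,3,2,2,2,2,2,2,2),\qquad\bd'=(4,2,2,2,2,2,2,2).
\]
Both have $n_1=0$, $n_2=7$ and $s=2$. The graph $\cG_{\bd'}$ consists of two cycles with a common vertex, of lengths $3$ and $6$ or of lengths $4$ and $5$. Its diameter is always $4$. With positive probability, $\cG_\bd$ consists of three paths of lengths $3$, $3$ and $4$ joining its two vertices of degree three. Any two vertices then lie on a common cycle of length at most $7$, so the diameter is at most $3$. Thus
\[
\p{\diam(\cG_\bd)\ge4}<1=\p{\diam(\cG_{\bd'})\ge4}.
\]

For part (b), we adapt the exchange of subtrees used for heights in \cite{abd}. Consider a uniformly random tree $T$ with given degrees, where $d_1,d_2\ge2$, and put $\kappa=d_1+d_2-2$. Delete the $\kappa$ edges at vertices $1$ and $2$ that are not on the path between them. This leaves a tree $T_0$, in which $1$ and $2$ are leaves, and a set of $\kappa$ rooted trees. Call this collection the \emph{pieces}.

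Every collection of pieces arises from exactly $\binom\kappa{d_1-1}$ trees. So the law of the pieces depends on $(d_1,d_2)$ only through $\kappa$, and it is invariant under exchanging the labels $1$ and $2$. Given the pieces, the rooted trees attached to vertex $1$ form a uniformly random subset of size $d_1-1$.

List the rooted trees as $T_1,\ldots,T_\kappa$ so that $h_j=h(T_j)$ is non-increasing, breaking ties by the labels of the roots. Let $L$ be the distance from $1$ to $2$, and let $L_i$ be the greatest distance from $i$ within $T_0$. Suppose that $T_1$ is attached to $i$, and let $\{i,i'\}=\{1,2\}$. Then $\diam(T)\le z$ if and only if both of the following hold.
\begin{itemize}
\item The numbers $h_1+h_2$ and $h_1+L_i$, and the diameters of $T_0,\ldots,T_\kappa$, are all at most $z$.
\item Every $T_j$ attached to $i'$ satisfies $h_j+\max(L_{i'},L+h_1)\le z$.
\end{itemize}
The first condition depends only on the pieces and on $i$. The second, together with our supposition about $T_1$, says that $T_1,\ldots,T_J$ are all attached to $i$, for some $J\ge1$ determined by the pieces, $i$ and $z$. This has conditional probability $\binom{d_i-1}J/\binom\kappa J$. Using the symmetry between the labels $1$ and $2$, we obtain
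\[
\p{\diam(T)\le z}=\sum_{J\ge1}\alpha_J\left(\binom{d_1-1}J+\binom{d_2-1}J\right),
\]
where the coefficients $\alpha_J\ge0$ depend on $(d_1,d_2)$ only through $\kappa$. Each function $i\mapsto\binom iJ$ is convex on the non-negative integers. Hence, for $j\ge4$, replacing a pair of degrees $(j,2)$ by $(j-1,3)$ stochastically increases the diameter.

Now suppose that $\bd'$ has $s=0$ and has an entry $j\ge4$. Subdivide a uniformly random edge of $\cG_{\bd'}$ by a new vertex. The result is a uniformly random tree with one more vertex of degree two, and the diameter has not decreased. Then replace the degrees $(j,2)$ by $(j-1,3)$. Together these two steps preserve $n_1$, $n_2$ and $s$, stochastically increase the diameter, and reduce $\sum_v\max(d'_v-3,0)$ by one. Repeating them leads to a sub-cubic sequence, which by \eqref{eq:excess} is a rearrangement of $\bd$. This proves part (b).\qed

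\begin{thebibliography}{99}

\bibitem{ab12}
L.~Addario-Berry.
\newblock Tail bounds for the height and width of a random tree with a given degree sequence.
\newblock \emph{Random Structures and Algorithms}, 41:253--261, 2012.

\bibitem{ab19}
L.~Addario-Berry.
\newblock Most trees are short and fat.
\newblock \emph{Probability Theory and Related Fields}, 173:1--26, 2019.

\bibitem{abhk}
L.~Addario-Berry, A.~Brandenberger, J.~Hamdan, and C.~Kerriou.
\newblock Universal height and width bounds for random trees.
\newblock \emph{Electronic Journal of Probability}, 27, 2022.

\bibitem{abc}
L.~Addario-Berry and G.~Crudele.
\newblock Universal diameter bounds for random graphs with given degrees.
\newblock arXiv:2507.10759, 2025.

\bibitem{abd}
L.~Addario-Berry and S.~Donderwinkel.
\newblock Random trees have height $O(\sqrt n)$.
\newblock \emph{Annals of Probability}, 52:2238--2280, 2024.

\bibitem{ary}
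L.~Addario-Berry, B.~Reed, and C.~Yap.
\newblock Diameters and mixing times for giant components of random graphs with given degrees.
\newblock arXiv:2605.16511, 2026.

\bibitem{br}
A.~Blanc-Renaudie.
\newblock Limit of trees with fixed degree sequence.
\newblock arXiv:2110.03378, 2021.

\bibitem{dklp}
J.~Ding, J.~H. Kim, E.~Lubetzky, and Y.~Peres.
\newblock Diameters in supercritical random graphs via first passage percolation.
\newblock \emph{Combinatorics, Probability and Computing}, 19:729--751, 2010.

\bibitem{hlp}
G.~H. Hardy, J.~E. Littlewood, and G.~P\'olya.
\newblock \emph{Inequalities}.
\newblock Cambridge University Press, second edition, 1952.

\bibitem{janson}
S.~Janson.
\newblock The probability that a random multigraph is simple.
\newblock \emph{Combinatorics, Probability and Computing}, 18:205--225, 2009.

\bibitem{pitman}
J.~Pitman.
\newblock \emph{Combinatorial Stochastic Processes}.
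\newblock Lecture Notes in Mathematics 1875. Springer, 2006.

\bibitem{rw}
O.~Riordan and N.~Wormald.
\newblock The diameter of sparse random graphs.
\newblock \emph{Combinatorics, Probability and Computing}, 19:835--926, 2010.

\end{thebibliography}

\end{document}
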